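# Finiteness of representation volumes by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected Lie group with a closed cocompact connected semisimple subgroup. Derbez, Liu, Sun and Wang proved that the representations of a closed manifold group into $G$ have only finitely many volumes. We give a short proof. Its main point is a formula valid for every connected unimodular Lie group: along a path of representations, the derivative of the volume is the trace of a derivation of the Lie algebra.

## 1. Introduction

Let $G$ be a connected real Lie group, $H$ a maximal compact subgroup, and $\omega$ an invariant volume form on the contractible manifold $X=G/H$. Let $M$ be a closed, connected, oriented smooth manifold of dimension $n=\dim X$, and put $\pi=\pi_1(M)$. Every representation $\rho\colon\pi\to G$ admits a smooth $\rho$-equivariant map $D\colon\widetilde M\to X$. The form $D^*\omega$ descends to $M$, and
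$$\operatorname{vol}(\rho)=\int_M D^*\omega$$
does not depend on $D$, since any two choices are equivariantly homotopic.

**Theorem** ([DLSW, Theorem 1.1]). *Suppose that $G$ contains a closed cocompact connected semisimple subgroup $S$.*

1. *For every $M$ as above, $\operatorname{vol}$ takes only finitely many values on $\operatorname{Hom}(\pi,G)$.*
2. *For some aspherical $M$, it is not identically zero.*

The group $G$ need not be linear or semisimple, and its centre may have infinitely many components. The case $n=0$ is trivial, so we assume $n>0$.

### Previous work

Brooks and Goldman [BG] treated $\widetilde{\mathrm{SL}}_2(\mathbb R)\times_{\mathbb Z}\mathbb R$ by means of the Godbillon–Vey class. For semisimple groups, there are several approaches to the invariance of volume under deformation:

- Reznikov [Re] uses Lie algebra cohomology, following Fuks's approach to variations; see also Pitsch and Porti [PP].
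- Besson, Courtois and Gallot [BCG] use Schläfli's formula for real hyperbolic space.
- Tholozan [T] treats all invariant forms on symmetric spaces of semisimple groups with finite centre. He uses Chern–Simons theory and the Cartan–Chevalley–Borel description of these forms.

The only proof of the full theorem that I know is the one in [DLSW]. It classifies the groups in question and reduces to certain central extensions. It then factors the derivative of the volume through $H^{n-1}(\mathfrak g,\mathfrak h;\mathfrak g^*)$ and shows that this space vanishes.

### What is new

The proof is new, and its main ingredient is the trace formula of Lemma 1 and Proposition 2. Sections 2–4 below replace Sections 5–8 of [DLSW] as follows.

| Task | In [DLSW] | Here |
|---|---|---|
| Invariance under deformation | Relative Lie algebra cohomology with coefficients, the Chevalley–Eilenberg vanishing theorem, Poincaré duality | One application of Stokes' theorem |
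| Using the hypothesis on $G$ | Levi decomposition, closedness of linear semisimple groups, Borel density, a classification | One average over $G/S$ |
| Handling the centre | An obstruction class, explicit maximal compact subgroups of central extensions | The equality $\mathfrak g=[\mathfrak g,\mathfrak g]+\mathfrak h$ and path lifting |

From [BG] and [DLSW] I keep the idea of enlarging the centre, and the plan of combining deformation invariance with real algebraic geometry. The derivation in Lemma 1 can be viewed as an explicit dual of the cohomological variation map in [Re, DLSW]. The averaging is a form of Weyl's unitary trick. No result of the papers just mentioned is used.

Part 2 rests on Borel's lattices, as in [DLSW]. We add a step that deals with torsion in lattices of nonlinear groups.

### Standard facts

Besides basic Lie theory and calculus on manifolds, part 1 uses only the following.

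- **(F1)** Every compact subgroup of a connected Lie group $G$ lies in a maximal one. A maximal compact subgroup $H$ is connected and is a deformation retract of $G$, and $G/H$ is contractible [Ho, Ch. XV]. In particular $\pi_1(G)$ is finitely generated, and $G/H$ has an invariant volume form, unique up to scale.
- **(F2)** A real semisimple Lie algebra has nondegenerate Killing form, its derivations are inner, and its finite-dimensional representations are completely reducible.
- **(F3)** If $G$ and a closed subgroup $S$ are both unimodular, then $G/S$ has a nonzero invariant Radon measure.
- **(F4)** A real semialgebraic set is a finite union of connected smooth submanifolds [BCR, §2.9].

## 2. The derivative of the volume is the trace of a derivation

In this section $G$ is any connected unimodular Lie group, of dimension $m$. Let $\theta$ be its left Maurer–Cartan form and $\Omega$ a left-invariant volume form on $G$. Regard $x,y\in\mathfrak g$ as left-invariant vector fields, and put
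$$\Omega_x=\iota_x\Omega,\qquad \Omega_{xy}=\iota_y\iota_x\Omega .$$

Unimodularity says that $\mathcal L_x\Omega=0$. Cartan's formula therefore gives $d\Omega_x=0$, and then
$$d\Omega_{xy}=\mathcal L_y\Omega_x=-\Omega_{[x,y]}.\tag{1}$$
Contracting the identity $\theta\wedge\Omega=0$ with $x$ and then with $y$ gives
$$\theta\wedge\Omega_{xy}=y\,\Omega_x-x\,\Omega_y .\tag{2}$$

Call a $\mathfrak g$-valued $1$-form $A$ on a manifold *flat* if locally $A=\Phi^*\theta$ for a smooth map $\Phi$ to $G$. For a left-invariant form $\alpha$, write $A^*\alpha=\alpha(A\,\cdot\,,\dots,A\,\cdot\,)$. Locally this is $\Phi^*\alpha$, so $A^*$ commutes with $d$. Also $dA=-\frac12[A\wedge A]$, where $[A\wedge B]=\sum A^i\wedge B^j\,[e_i,e_j]$ in a basis $(e_i)$ of $\mathfrak g$.

**Lemma 1.** *Let $A=A_t$ be a smooth family of flat forms on a closed oriented $m$-manifold $P$, and let $a=\partial A/\partial t$. For each $t$, the linear map*
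$$T\colon\mathfrak g\to\mathfrak g,\qquad Tx=\int_P a\wedge A^*\Omega_x ,$$
*is a derivation, and*
$$\frac{d}{dt}\int_P A^*\Omega=\operatorname{tr}T .$$

*Proof.* Choose the basis so that $A^*\Omega=A^1\wedge\dots\wedge A^m$. The $t$-derivative of this product is $\sum_i a^i\wedge A^*\Omega_{e_i}$, whose integral is $\operatorname{tr}T$.

Differentiating $dA=-\frac12[A\wedge A]$ gives $da=-[a\wedge A]$. Hence, by (2) and (1),
$$d(a\wedge A^*\Omega_{xy})=-[a,y]\wedge A^*\Omega_x+[a,x]\wedge A^*\Omega_y+a\wedge A^*\Omega_{[x,y]} .$$
By Stokes' theorem, $0=-[Tx,y]+[Ty,x]+T[x,y]$. So $T$ is a derivation. ∎

A path of representations $\rho_t$, with $t\in I=[0,1]$, is *smooth* if $t\mapsto\rho_t(\gamma)$ is smooth for every $\gamma\in\pi$.

**Proposition 2.** *Let $G$ be connected and unimodular, and let $\rho_t\colon\pi\to G$ be a smooth path. For each $t$, the number $\frac{d}{dt}\operatorname{vol}(\rho_t)$ is the trace of a derivation of $\mathfrak g$ that vanishes on $\mathfrak h$.*

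*Proof.* Let $E$ be the quotient of $\widetilde M\times I\times G$ by the action
$$\gamma\cdot(w,t,g)=(\gamma w,\,t,\,\rho_t(\gamma)g).$$
It is a principal $G$-bundle over $M\times I$. On its restriction $E_t$ to $M\times\{t\}$, the left-invariant form $\theta$ descends to a flat form $\theta_t$.

Since $X$ is contractible, $E/H\to M\times I$ has a smooth section. This section amounts to a family of $\rho_t$-equivariant maps $D_t\colon\widetilde M\to X$. Its preimage in $E$ is a principal $H$-bundle over $M\times I$. By parallel transport along $I$ for any connection, that bundle is isomorphic to $P\times I$ for a principal $H$-bundle $P\to M$.

We obtain $H$-equivariant embeddings $j_t\colon P\to E_t$, and a smooth family of flat forms $A_t=j_t^*\theta_t$ on $P$. As $H$ is compact and connected, $P$ is a closed $m$-manifold, oriented by orientations of $M$ and $H$.

Normalize $\Omega$ so that its integral along the fibres of $G\to X$ is $\omega$. Locally over $M$ we have $A_t=\Phi_t^*\theta$, where $\Phi_t$ is the $G$-coordinate of $j_t$. The map $\Phi_t$ is a map of principal $H$-bundles covering $D_t$. So the fibre integral of $A_t^*\Omega$ is $D_t^*\omega$, and
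$$\operatorname{vol}(\rho_t)=\int_P A_t^*\Omega .$$

It remains to show that the derivation $T$ of Lemma 1 kills $\mathfrak h$. A nonzero $x\in\mathfrak h$ generates a nowhere vanishing vector field $v$ on $P$, and $A_t(v)=x$ for all $t$. Thus $\iota_va=0$ and $\iota_vA^*\Omega_x=A^*\Omega_{xx}=0$. The top-degree form $a\wedge A^*\Omega_x$ is therefore killed by $\iota_v$, so it is zero. Hence $Tx=0$. ∎

## 3. Averaging over $G/S$

From now on $G$ satisfies the hypothesis of the Theorem. Put $\mathfrak l=[\mathfrak g,\mathfrak g]$, and let $\mathfrak z$ be the centre of $\mathfrak g$.

**Lemma 3.**

- (a) *$G$ is unimodular.*
- (b) *$\mathfrak l$ is semisimple and $\mathfrak g=\mathfrak l\oplus\mathfrak z$.*
- (c) *$\mathfrak g=\mathfrak l+\mathfrak h$.*

*Proof.* A continuous homomorphism $G\to\mathbb R$ kills the semisimple group $S$. Its image is then a continuous image of the compact space $G/S$, so the homomorphism is zero. Applying this to $\log\det\operatorname{Ad}$ proves (a).

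Since $S$ is also unimodular, $G/S$ has an invariant probability measure $\mu$ by (F3). Let $\mathfrak a$ be an ideal of $\mathfrak g$. By (F2) there is an $S$-equivariant projection $p$ of $\mathfrak g$ onto $\mathfrak a$. Then
$$\int_{G/S}\operatorname{Ad}(g)\,p\,\operatorname{Ad}(g)^{-1}\,d\mu(gS)$$
is a $G$-equivariant projection onto $\mathfrak a$, and its kernel is a complementary ideal. Thus $\mathfrak g$ is a direct sum of minimal ideals, each simple or one-dimensional. This proves (b).

Let $\lambda\in\mathfrak g^*$ vanish on $\mathfrak l+\mathfrak h$. As a left-invariant $1$-form on $G$, it is closed and restricts to zero on the deformation retract $H$. So $\lambda=df$ for a function $f$ with $f(e)=0$. Left invariance of $df$ makes $f$ a homomorphism $G\to\mathbb R$. Hence $\lambda=0$, which proves (c). ∎

**Corollary 4.** *The volume is constant along smooth paths of representations.*

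*Proof.* By (a), Proposition 2 applies. Let $T$ be a derivation vanishing on $\mathfrak h$. By (c), $T\mathfrak g=T\mathfrak l\subset\mathfrak l$, so $\operatorname{tr}T=\operatorname{tr}(T|_{\mathfrak l})$. This is zero, because $T|_{\mathfrak l}$ is skew for the nondegenerate Killing form of $\mathfrak l$. ∎

## 4. Proof of finiteness

**Step 1: we may assume that the centre $Z$ of $G$ is connected.**

The group $Z/Z^0$ is a quotient of $\pi_1(G/Z)$, so it is finitely generated. Choose a homomorphism $\zeta\colon\mathbb Z^r\to Z$ with $Z=Z^0\,\zeta(\mathbb Z^r)$, and put
$$\widehat G=(G\times\mathbb R^r)\big/\{(\zeta(k),-k):k\in\mathbb Z^r\}.$$
The centre of $\widehat G$ is the image of $Z\times\mathbb R^r$. This equals the image of $Z^0\times\mathbb R^r$, so it is connected. The group $G$ embeds as the kernel of $\widehat G\to\mathbb R^r/\mathbb Z^r$. Hence $S$ is closed and cocompact in $\widehat G$.

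Let $\widehat H\supset H$ be a maximal compact subgroup of $\widehat G$. Lemma 3(c), applied to $\widehat G$, gives $\widehat{\mathfrak g}=\mathfrak g+\widehat{\mathfrak h}$. So the subgroup $G\widehat H$ is open, and therefore equals $\widehat G$. Also $G\cap\widehat H=H$ by maximality of $H$. Thus $\widehat G/\widehat H=X$.

By uniqueness of invariant volume forms, $\widehat G$ preserves $\omega$. A representation into $G$ therefore has the same volume when regarded as a representation into $\widehat G$. We replace $G$ by $\widehat G$.

**Step 2: lifting paths.**

Let $q\colon G\to\operatorname{Aut}(\mathfrak l)$ be the adjoint action. By Lemma 3(b), its kernel is $Z$. Let $L$ be the connected normal subgroup of $G$ with Lie algebra $\mathfrak l$, with its own Lie group topology. By (F2), $q\colon L\to\operatorname{Aut}(\mathfrak l)^0$ is a covering.

A finite presentation of $\pi$ exhibits $\operatorname{Hom}(\pi,\operatorname{Aut}(\mathfrak l))$ as a real semialgebraic set. By (F4), it is a finite union of connected smooth submanifolds. It suffices to show, for each such piece $C$, that the representations $\rho$ with $q\rho\in C$ have finitely many volumes.

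Fix one such representation $\rho'$, if any exists, and let $\rho$ be another. Choose a smooth path $\sigma_t$ in $C$ from $q\rho$ to $q\rho'$. For $\gamma\in\pi$, lift $\sigma_t(\gamma)\sigma_0(\gamma)^{-1}$ to a path $u_t(\gamma)$ in $L$ starting at $e$. Then
$$u_t(\gamma\delta)=u_t(\gamma)\cdot\rho(\gamma)\,u_t(\delta)\,\rho(\gamma)^{-1},$$
because both sides are paths in $L$ that start at $e$ and have the same image under $q$. Hence $\rho_t(\gamma)=u_t(\gamma)\rho(\gamma)$ is a smooth path of representations, with $\rho_0=\rho$ and $q\rho_1=q\rho'$.

It follows that $\rho_1=\chi\rho'$ for some $\chi\in\operatorname{Hom}(\pi,Z)$. By Corollary 4,
$$\operatorname{vol}(\rho)=\operatorname{vol}(\chi\rho').$$

**Step 3: counting.**

Write $H_1(M;\mathbb Z)=\mathbb Z^b\oplus\tau$ with $\tau$ finite. Then
$$\operatorname{Hom}(\pi,Z)=Z^b\times\operatorname{Hom}(\tau,Z).$$
Since $Z$ is a connected abelian Lie group, the first factor is a connected manifold and the second is finite. By Corollary 4, $\operatorname{vol}(\chi\rho')$ depends only on the second coordinate of $\chi$. So $C$ contributes at most $|\operatorname{Hom}(\tau,Z)|$ values. This proves part 1. ∎

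## 5. Proof of nonvanishing

We use three published results.

- **Borel [Bo].** Every connected semisimple Lie group has a discrete cocompact subgroup.
- **Selberg [Se].** Every finitely generated subgroup of $\mathrm{GL}_m(\mathbb R)$ has a torsion-free subgroup of finite index.
- **Gaifullin [Ga].** Let $Y$ be a path-connected space and $c\in H_n(Y;\mathbb Z)$. There are a closed, connected, oriented, aspherical smooth $n$-manifold $M$ and a map $M\to Y$ taking $[M]$ to a positive multiple of $c$.

Let $\Gamma$ be a discrete cocompact subgroup of $S$. It is discrete and cocompact in the connected group $G$, and hence finitely generated. After passing to a subgroup of finite index, we may assume that $\operatorname{Ad}(\Gamma)\subset\mathrm{GL}(\mathfrak g)$ is torsion-free.

The stabilizers in $\Gamma$ of points of $X$ are finite, so they lie in $\ker\operatorname{Ad}$, the centre of $G$. A central element that fixes one point of $X$ fixes every point. So all these stabilizers equal $F=\Gamma\cap H$. Consequently $N=\Gamma\backslash X$ is a closed aspherical manifold, oriented by $\omega$, with fundamental group $\Gamma/F$.

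If $F$ is trivial, take $M=N$. The inclusion $\Gamma\to G$ has volume $\int_N\omega>0$.

In general, $B\Gamma\to B(\Gamma/F)\simeq N$ is an isomorphism on rational homology, because $F$ is finite. So some integral class of $B\Gamma$ maps to a nonzero multiple of $[N]$. Gaifullin's theorem gives an aspherical $M$ and a map $M\to B\Gamma$ whose composite $f\colon M\to N$ has nonzero degree.

Let $\rho\colon\pi_1(M)\to\Gamma\subset G$ be the induced representation. After a homotopy, $f$ is smooth, and it lifts to a $\rho$-equivariant map $\widetilde M\to X$. Therefore
$$\operatorname{vol}(\rho)=\deg(f)\int_N\omega\ne0 .$$
This proves part 2. ∎

The argument in [DLSW, §9] starts from a torsion-free cocompact lattice, which is the case $F=1$. However, cocompact lattices in nonlinear semisimple groups need not be virtually torsion-free [Ra]. Gaifullin's theorem is used only to cover this possibility.

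## 6. Two remarks

Neither remark is needed for the Theorem.

**A weaker hypothesis for finiteness.** The subgroup $S$ entered the proof of part 1 only to show that $\mathfrak g$ is reductive and that $G$ has no nonzero continuous homomorphism to $\mathbb R$. Both properties pass from $G$ to $\widehat G$. So part 1 holds for every connected Lie group with these two properties.

**Proposition 2 is sharp.** Let $T$ be a derivation vanishing on $\mathfrak h$. The automorphism of the universal cover of $G$ defined by $e^{sT}$ fixes the preimage of $H$ pointwise, since that preimage is connected. It therefore descends to an automorphism $\varphi_s$ of $G$ fixing $H$. The induced diffeomorphism of $X$ multiplies $\omega$ by $e^{s\operatorname{tr}T}$, so
$$\operatorname{vol}(\varphi_s\circ\rho)=e^{s\operatorname{tr}T}\operatorname{vol}(\rho).$$
Now let $G$ be any connected unimodular Lie group that admits a representation of nonzero volume. Then volume is constant along all smooth paths, for all $M$, if and only if every derivation vanishing on $\mathfrak h$ is traceless. That automorphisms can destroy rigidity was noted in [T]. Proposition 2 shows that, for volume, they are the only obstruction.
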